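\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\mathrm{rd}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\title{Multi-Winner Elections: Short Proofs on Justified Representation, Strategyproofness, and Risk-Avoiding Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider how well a committee rule with \emph{Justified Representation} (JR) can resist strategic approval voters.
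Ai and Tao recently gave a negative and a positive answer, and we give simpler proofs of both.

Their negative result is that no randomized rule satisfies \emph{Ex-Post JR} and \emph{Ex-Ante Strategyproofness} when the committee size $k$ is at least three, $k$ divides the number $n$ of voters, and there are more than $k$ candidates.
We derive it for all these parameters at once from one counting inequality.

Their positive result concerns the degree of \emph{Risk-Avoiding Truthfulness} (RAT-Degree).
They obtain a JR mechanism of RAT-Degree at least $n-5$ by the Lov\'asz Local Lemma, and a polynomial-time one of RAT-Degree at least $n-7$ by a second construction.
We replace both by one explicit mechanism that runs in polynomial time and has RAT-Degree at least $n-5$.
This also answers a question that they left open.
\end{abstract}

\section{Introduction}

In an approval-based multiwinner election, each of $n$ voters names the candidates she accepts, and a rule chooses a committee of $k$ candidates; see Lackner and Skowron~\cite{LS23} for an overview.
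A basic fairness requirement in this model is \emph{Justified Representation} (JR), due to Aziz et al.~\cite{ABC17}.
It forbids a committee to ignore all members of a group of $n/k$ voters who agree on some candidate.

A guarantee stated in terms of ballots is most meaningful when voters have no reason to lie, that is, under \emph{Strategyproofness}.
Peters~\cite{Pet18} showed that a deterministic, weakly efficient rule cannot be both strategyproof and even minimally proportional.
Ai and Tao~\cite{AT26} proved that, for JR, the conflict persists when the rule may randomize, may be inefficient, and may leave seats empty.

Ai and Tao also showed that the conflict nearly disappears for cautious voters.
The \emph{RAT-Degree} of Hartman, Segal-Halevi, and Tao~\cite{HST25} counts the ballots a voter has to see before she has a lie that may help her and cannot hurt her.
There is a JR mechanism for which this number is at least $n-5$~\cite[Theorem~5.18]{AT26}, and a polynomial-time one for which it is at least $n-7$~\cite[Theorem~5.25]{AT26}.
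The first proof combines a fixed-point recursion over all profiles with the Lov\'asz Local Lemma and several numerical estimates.
The second adds a new family of committees and an algebraic encoding, and it uses a derandomized version of the first when the encoding lacks capacity.

\subsection{Our Results}

We first reprove the impossibility in its most general form~\cite[Theorem~3.2 and Corollary~3.3]{AT26} (Theorem~\ref{thm:impossibility}).
The proof follows a single quantity, the probability that a shared candidate is elected.
It does not construct a symmetrized rule, determine any output distribution, or reduce large elections to a base case.

The larger simplification concerns the positive result.
For all $n$, $k$, and every number of candidates, we give an anonymous polynomial-time JR mechanism with RAT-Degree at least $n-5$ (Theorem~\ref{thm:rat}).
This implies both theorems quoted above and settles the question of~\cite{AT26} whether $n-5$ is attainable in polynomial time.
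The only outside tools are Hall's theorem and the construction of finite fields.

In both approaches, the unknown voters punish a lie by steering the outcome, and their own ballots must not create new claims to representation.
Ai and Tao steer with ballots that approve nearly everyone.
Such ballots can be scarce, which is what makes their estimates delicate.
We instead let a partly supported committee member absorb the unknown voters.
Each of them then only needs to approve one prescribed candidate and is otherwise free.
Since one of any two complementary ballots meets this requirement, the voter can send an arbitrary element of a large field, and steering amounts to solving two linear equations.

\subsection{Related Work}

The closest work is~\cite{AT26}, from which we take several ideas but no lemma.
The profiles in Sect.~\ref{sec:impossibility} and the averaging over candidate names are theirs, and copying voters and padding with singleton ballots go back to Peters~\cite{Pet18}.
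In Sect.~\ref{sec:rat}, we keep their plan of turning a possible gain into a pair of committees that the unknown voters can select.
We also keep their use of matchings with a quota per candidate, of ballots as certificates, and of field arithmetic.
Lemma~\ref{lem:transfer}(i) adapts their Lemma~5.7.
The idea of making a mechanism's choices volatile in the reports of unknown agents is due to Hartman et al.~\cite{HST25}, and our closed sets are a matching analogue of priceability~\cite{PS20,MSW22}.

Sinay and Gonen~\cite{SG26} study safe manipulation of Thiele rules.
Ai and Tao also bound the RAT-Degree of three standard rules and treat a model with private voter identifiers.
We do not revisit those results.

\section{Preliminaries}

There are $n$ voters, a set $C$ of $m$ candidates, and a target size $1\le k\le m$.
A profile $\calA=(A_1,\ldots,A_n)$ lists one ballot $A_i\subseteq C$ per voter, where $\varnothing$ and $C$ are permitted.
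Put $q=\lceil n/k\rceil$.
We abbreviate $S\cup\{c\}$ and $S\setminus\{c\}$ to $S+c$ and $S-c$.

\begin{definition}
A set $W\subseteq C$ satisfies \emph{Justified Representation} at $\calA$ if there are no $q$ voters who approve a common candidate and approve no member of $W$.
\end{definition}

A rule is \emph{Anonymous} if it depends only on the multiset of ballots.
For such rules we write profiles as sums of ballots and multisets of ballots, with $\varnothing^s$ standing for $s$ empty ballots.

\section{JR and Strategyproofness for Randomized Rules}\label{sec:impossibility}

In this section, a voter with true ballot $T$ has utility $f(|W\cap T|)$ for a committee $W$, where $f:\{0,\ldots,k\}\to\RR$ is common to all voters.

\begin{definition}
A \emph{Randomized Rule} $\calM$ maps every profile to a lottery over sets of at most $k$ candidates.
It satisfies \emph{Ex-Post JR} if the set drawn always satisfies JR.
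It satisfies \emph{Ex-Ante Strategyproofness} if no voter can raise her expected utility by misreporting, whatever the other ballots are.
\end{definition}

Rules that always fill $k$ seats are a special case, so the next theorem covers them too.

\begin{theorem}\label{thm:impossibility}
Suppose that $k\ge3$, $k$ divides $n$, $m\ge k+1$, and $f(2)>f(1)$.
Then, Ex-Post JR and Ex-Ante Strategyproofness are incompatible for randomized rules.
\end{theorem}
\begin{proof}
Assume that $\calM$ has both properties.
Split the voters into groups $G_1,\ldots,G_k$ of size $q$, and draw a sequence $a,b_1,\ldots,b_k$ of distinct candidates uniformly at random.
For $I\subseteq\{1,2,3\}$, let $\calA^I$ be the profile in which $G_i$ votes $\{a,b_i\}$ if $i\in I$ and $\{b_i\}$ otherwise.
Let $\Pr_I$ refer to this draw followed by $W\sim\calM(\calA^I)$, and put $p(I)=\Pr_I[a\in W]$.
By JR, $W$ meets the ballot of every group.

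Fix $i\in I$, and let the members of $G_i$ switch from $T=\{a,b_i\}$ to $\{b_i\}$ one at a time.
By strategyproofness, no switch raises the expectation of $f(|W\cap T|)$.
At the first and last profiles we have $|W\cap T|\in\{1,2\}$, and at the last one we have $b_i\in W$.
Since $f(2)>f(1)$, this gives $p(I-i)\le\Pr_I[a,b_i\in W]$.
If $a\in W$, then $W$ has no room for all of $b_1,\ldots,b_k$, and a missing $b_i$ must have $i\in I$.
Summing over $i\in I$ therefore yields
\begin{equation}\label{eq:count}
 \sum_{i\in I}p(I-i)\le(|I|-1)\,p(I).
\end{equation}
Exchanging $a$ and $b_i$ changes neither $\calA^{\{i\}}$ nor the distribution of the draw.
One of these two candidates is elected, so $p(\{i\})\ge1/2$.
Now~\eqref{eq:count} gives $p(I)\ge1$ for $|I|=2$, and then $p(\{1,2,3\})\ge3/2$, which is impossible.
\end{proof}

\section{A JR Mechanism with High RAT-Degree}\label{sec:rat}

From now on, rules are deterministic and select exactly $k$ candidates, and utility is $u_T(W)=|W\cap T|$.

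\begin{definition}
Consider a voter with true ballot $T$ who knows the ballots of some other voters.
A \emph{Completion} is a choice of the remaining ballots.
A report $R\ne T$ is \emph{Safe} if it gives her at least her truthful utility at every completion, and \emph{Profitable} if it gives her more at some completion.
The \emph{RAT-Degree} $\rd(\mu)$ of a rule $\mu$ is the least number of known ballots for which some voter can have a safe and profitable report, and it is $n$ if this never happens.
\end{definition}

If $k=m$, the only possible output is $C$ and the RAT-Degree is $n$.
We therefore assume $k<m$.
Section~\ref{sec:admissible} describes the committees that the mechanism may select, and Sect.~\ref{sec:mechanism} shows how five unknown voters choose among them.

\subsection{Admissible Sets}\label{sec:admissible}

For $B\subseteq C$, let $\supp_\calA(B)$ be the set of voters who approve a member of $B$.
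Define
\[
 g_\calA(B)=q|B|-|\supp_\calA(B)|,\qquad
 \delta_\calA(Q)=\max_{B\subseteq Q}g_\calA(B).
\]
Give each candidate in $Q$ exactly $q$ slots, and match voters to slots of candidates they approve.
By the deficiency form of Hall's theorem~\cite{Ore55}, a maximum matching leaves exactly $\delta_\calA(Q)$ slots vacant.
In particular, $\delta_\calA(Q)$ is computable in polynomial time.
If $\calA$ has $e$ empty ballots, then
\begin{equation}\label{eq:basic}
 \delta_\calA(Q)\le\delta_\calA(Q+c)\le\delta_\calA(Q)+q,\qquad
 \delta_\calA(Q)\ge q|Q|-(n-e).
\end{equation}
Making one ballot empty raises $\delta_\calA(Q)$ by zero or one.
We drop the subscript when the profile is clear.

\begin{definition}
The \emph{Budget} of a profile $\calA$ with $e$ empty ballots is $b(\calA)=q-1+e$.
A set $Q\subseteq C$ is \emph{Affordable} if $\delta(Q)\le b(\calA)$, and \emph{Closed} if $\delta(Q+c)>\delta(Q)$ for all $c\notin Q$.
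It is \emph{Admissible} if it is both.
\end{definition}

An affordable set $S$ extends to an admissible set as follows.
Choose $d$ with $\delta(S)\le d\le b(\calA)$, scan the candidates in a fixed order, and add each one that keeps $\delta$ at most $d$.
The result is closed, because adding any further candidate takes $\delta$ above $d$.
We write $\cl(S)$ for the result when $d=\delta(S)$.
Thus, $\delta(\cl(S))=\delta(S)$, and $\cl(S)=S$ if $S$ is closed.

\begin{lemma}\label{lem:basic}
The following statements hold at every profile.
\begin{enumerate}
\item[(i)] An admissible set has at most $k$ members, and all its supersets satisfy JR.
\item[(ii)] Supersets of closed sets are closed.
Making ballots empty keeps closed sets closed and affordable sets affordable.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i)} If $Q$ is admissible, then~\eqref{eq:basic} gives $q|Q|\le n+q-1<q(k+1)$.
If $q$ voters approved some $c$ but no member of $Q$, they could fill the slots of $c$.
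We would then have $c\notin Q$ and $\delta(Q+c)=\delta(Q)$, although $Q$ is closed.

\emph{(ii)} Emptying a nonempty ballot raises the budget by one and $\delta$ by at most one, so affordability is preserved.
Let $Q$ be closed at $\calA$, let $\calA'$ arise by emptying zero or more ballots, and let $Q'\supseteq Q$ and $c\notin Q'$.
Choose $B\subseteq Q+c$ maximizing $g_\calA$ and $B'\subseteq Q'$ maximizing $g_{\calA'}$.
Since $B\cap B'\subseteq Q$ and $Q$ is closed, $g_\calA(B\cap B')<g_\calA(B)$.
Moreover,
\[
 \supp_{\calA'}(B)\setminus\supp_{\calA'}(B')\subseteq\supp_\calA(B)\setminus\supp_\calA(B\cap B').
\]
Hence, $g_{\calA'}(B\cup B')-g_{\calA'}(B')\ge g_\calA(B)-g_\calA(B\cap B')>0$, which gives $\delta_{\calA'}(Q'+c)>\delta_{\calA'}(Q')$.
\end{proof}

The term $q-1$ in the budget pays for one partly supported candidate.
We use it to give four unknown voters an almost free choice of ballot.

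\begin{lemma}\label{lem:absorb}
Let $\calA$ have at least four empty ballots, let $Q_0$ be admissible, and let $B\supseteq Q_0$ satisfy $\delta(B)\ge4$.
There are a set $Q\subseteq B$ and candidates $x_1,\ldots,x_4\in Q$, not necessarily distinct, such that $Q$ is admissible whenever four empty ballots are replaced by ballots $U_1\ni x_1,\ldots,U_4\ni x_4$.
\end{lemma}
\begin{proof}
Starting from $Q_0$, add members of $B$ one at a time until the current set $Q$ has $\delta(Q)\ge4$.
Then, $Q$ is closed and $\delta(Q)\le\max\{\delta(Q_0),q+3\}\le b(\calA)$.
Take four vacant slots of a maximum matching for $Q$, and let $x_1,\ldots,x_4$ be their candidates.
The four new ballots fill these slots.
So $\delta(Q)$ and the budget both fall by four, while no $\delta(Q+c)$ falls by more than four.
\end{proof}

A voter can gain only if her truthful committee omits a candidate she approves and her reported committee omits one she does not.
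The next lemma moves each of these omissions to the other profile.

\begin{lemma}\label{lem:transfer}
Let $D$ consist of $n-6$ ballots, let $T\ne\varnothing$ and $R$ be ballots, and put $O=C\setminus T$.
For a ballot $Z$, write $\calA_Z=D+Z+\varnothing^5$.
\begin{enumerate}
\item[(i)] If some admissible set at $\calA_T$ does not contain $T$, then the same holds at $\calA_R$.
\item[(ii)] If some admissible set at $\calA_R$ does not contain $O$, then the same holds at $\calA_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g_Z,\delta_Z,b_Z$ for the quantities at $\calA_Z$.
We have $b_T\le b_R$ and $b_\varnothing=b_T+1\ge q+5$.

\emph{(i)} Let $Q\not\supseteq T$ be admissible at $\calA_T$, and put $d=\delta_T(Q)\le b_R$.
The ballot $T$ supports nothing in $Q\setminus T$, so $\delta_R(Q\setminus T)\le d$.
Extend $Q\setminus T$ to an admissible set $Q'$ at $\calA_R$ with $\delta_R(Q')\le d$.
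Suppose that $T\subseteq Q'$, and consider any $B\subseteq Q\cup T\subseteq Q'$.
If $B$ meets $T$, then $g_T(B)\le g_R(B)\le d$.
Otherwise, $B\subseteq Q$ and again $g_T(B)\le d$.
Thus, $\delta_T(Q\cup T)\le\delta_T(Q)$, although $Q$ is closed at $\calA_T$.

\emph{(ii)} Let $Q\not\supseteq O$ be admissible at $\calA_R$, and hence at $\calA_\varnothing$ by Lemma~\ref{lem:basic}(ii).
Choose a maximal set $S$ with $Q\cap T\subseteq S\subseteq T$ and $\delta_\varnothing(S)\le b_\varnothing$.
The ballot $T$ supports every nonempty subset of $S$, so $\delta_T(S)=\max\{\delta_\varnothing(S)-1,0\}\le b_T$.
Let $Q'=\cl(S)$ at $\calA_T$, and suppose that $O\subseteq Q'$.
Then, $S\ne T$ because $|Q'|\le k<m$.
Maximality of $S$ and~\eqref{eq:basic} give $\delta_\varnothing(S)>b_\varnothing-q>0$, and therefore
\[
 \delta_\varnothing(S\cup O)\le\delta_T(Q')+1=\delta_T(S)+1=\delta_\varnothing(S)\le\delta_\varnothing(S\cup Q).
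\]
This is impossible, since $S\cup Q$ is closed at $\calA_\varnothing$ and is a proper subset of $S\cup O$.
\end{proof}

\subsection{The Mechanism}\label{sec:mechanism}

The mechanism first reads a message from the ballots.
Fix $c_1\in C$, and identify the subsets of $C-c_1$, as binary vectors, with the elements of the field $\FF=\FF_{2^{m-1}}$, so that $\varnothing$ corresponds to $0$.
Shoup's algorithm~\cite{Sho90} deterministically finds an irreducible polynomial of degree $m-1$ over $\FF_2$ in time polynomial in $m$, so arithmetic in $\FF$ is efficient.
For a ballot $A$, let $h(A)\in\FF$ be whichever of $A$ and $C\setminus A$ omits $c_1$.
In particular, $h(\varnothing)=h(C)=0$.
Put
\[
 \sigma_1(\calA)=\sum_i h(A_i),\qquad
 \sigma_2(\calA)=\sum_{i<j}h(A_i)h(A_j).
\]
The \emph{Message} $M(\calA)\subseteq C-c_1$ is $\sigma_2(\calA)$ if an even number of ballots contain $c_1$, and $\sigma_1(\calA)$ otherwise.
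One completion can prescribe the messages under both reports.

\begin{lemma}\label{lem:message}
Let $D$ consist of $n-6$ ballots, let $T\ne R$ and $U_4$ be ballots, and let $x_1,x_2,x_3\in C$.
For all $w,w'\in\FF$, there are ballots $U_1\ni x_1$, $U_2\ni x_2$, $U_3\ni x_3$, and $U_5\in\{\varnothing,C\}$ such that $\bfU=U_1+\cdots+U_5$ satisfies
\[
 M(D+T+\bfU)=w,\qquad M(D+R+\bfU)=w'.
\]
\end{lemma}
\begin{proof}
Each $y\in\FF$ is the value of $h$ on two complementary ballots, one of which contains $x_j$.
So $h(U_1),h(U_2),h(U_3)$ can be chosen freely.
Adding a ballot with value $y$ changes $(\sigma_1,\sigma_2)$ to $(\sigma_1+y,\sigma_2+y\sigma_1)$.
Adding two ballots with the same value $z$ therefore changes it to $(\sigma_1,\sigma_2+z^2)$, and every element of $\FF$ is a square.
Hence, $U_1,U_2,U_3$ can give $(\sigma_1,\sigma_2)$ any value $(\alpha,\beta)$ at $D+\bfU$.
The ballot $U_5$ does not affect this value, and we choose it last so that an even number of ballots in $D+T+\bfU$ contain $c_1$.

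Put $t=h(T)$ and $r=h(R)$.
The truthful message is $\beta+t\alpha$.
If exactly one of $T,R$ contains $c_1$, the reported message is $\alpha+r$.
Otherwise, it is $\beta+r\alpha$, and $r\ne t$.
In both cases, the two linear equations for $\alpha,\beta$ have a solution.
\end{proof}

The mechanism then tries to elect the candidates in the message.
Let $\calA^\circ$ be the profile $\calA$ with every full ballot $C$ made empty.

\begin{definition}
A set $K\subseteq C$ is \emph{Feasible} at $\calA$ if some $S\in\{K,A_1,\ldots,A_n\}$ is affordable at $\calA^\circ$ and satisfies $|\cl(S)\cup K|\le k$, where $\cl$ is computed at $\calA^\circ$.
\end{definition}

By Lemma~\ref{lem:basic}(i), every set that is affordable at $\calA^\circ$ is feasible, including $\varnothing$.
A set of size $k$ is also feasible if it contains a ballot of $\calA$ that is admissible at $\calA^\circ$.

To define $\mu(\calA)$, let $K$ be the first feasible set in the list
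\[
 M(\calA)+c_1,\qquad M(\calA),\qquad\varnothing.
\]
Take the lexicographically first set $S$ that shows its feasibility, and fill $\cl(S)\cup K$ up to size $k$ in the fixed candidate order.
The order of the list ensures that
\begin{equation}\label{eq:obey}
 X\text{ is feasible at }\calA\text{ and }M(\calA)=X-c_1
 \quad\Longrightarrow\quad X\subseteq\mu(\calA).
\end{equation}

\begin{theorem}\label{thm:rat}
For all $n\ge1$ and $1\le k\le m$, the mechanism $\mu$ is anonymous, runs in polynomial time, outputs a JR committee of size exactly $k$, and has $\rd(\mu)\ge n-5$.
\end{theorem}
\begin{proof}
The definition uses only the multiset of ballots, field arithmetic, and $O(nm)$ maximum matchings.
The output contains an admissible set at $\calA^\circ$, so it satisfies JR at $\calA^\circ$.
It also satisfies JR at $\calA$, because a voter with ballot $C$ is always represented.

For the RAT-Degree, we may assume $n\ge6$.
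A safe and profitable report remains so when further ballots of a profitable completion become known.
It thus suffices to fix $n-6$ known ballots $D$, a true ballot $T$, and a profitable report $R$, and to show that $R$ is not safe.
Profitability implies $T\notin\{\varnothing,C\}$.
Put $O=C\setminus T$ and
\[
 \calA_T=D^\circ+T+\varnothing^5,\qquad
 \calA_R=D^\circ+R^\circ+\varnothing^5,\qquad
 \calA_*=D^\circ+T+R^\circ+\varnothing^4,
\]
where $\circ$ again turns full ballots into empty ones.

At a profitable completion, the truthful output does not contain $T$ and the reported output does not contain $O$.
By Lemma~\ref{lem:basic}(ii), these outputs contain admissible sets at $\calA_T$ and $\calA_R$, respectively.
Apply Lemma~\ref{lem:transfer} and fill the resulting sets up to size $k<m$.
This gives a size-$k$ committee $V\not\supseteq T$ containing an admissible set at $\calA_R$, and a size-$k$ committee $W\not\supseteq O$ containing an admissible set at $\calA_T$.

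We will choose sets $X,Y$ with $|X\cap T|+|Y\cap O|>k$, candidates $x_1,x_2,x_3$, and a ballot $U_4$.
They will have the property that $X$ is feasible at $D+T+\bfU$ and $Y$ is feasible at $D+R+\bfU$ whenever $U_1\ni x_1$, $U_2\ni x_2$, $U_3\ni x_3$, and $U_5\in\{\varnothing,C\}$.
Lemma~\ref{lem:message} then provides such a completion with messages $X-c_1$ and $Y-c_1$.
By~\eqref{eq:obey},
\[
 u_T\bigl(\mu(D+T+\bfU)\bigr)\ge|X\cap T|>k-|Y\cap O|\ge u_T\bigl(\mu(D+R+\bfU)\bigr),
\]
so $R$ is not safe.
By Lemma~\ref{lem:basic}(ii), it is enough to check affordability and admissibility at
\[
 \calA'_T=D^\circ+T+U_1+\cdots+U_4+\varnothing,\qquad
 \calA'_R=D^\circ+R^\circ+U_1+\cdots+U_4+\varnothing.
\]
Both profiles have budget at least $q$.
Let $Q_0=\cl(\varnothing)$ at $\calA_*$.
All slots of $Q_0$ can be filled at $\calA_*$, so $|Q_0|\le(n-4)/q<k$.

First, suppose that $T\subseteq Q_0$.
Take $X=T$ and $Y=V$, so that $|X\cap T|+|Y\cap O|=|T|+k-|V\cap T|>k$.
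Only the ballot $R^\circ$ of $\calA_*$ is missing from $\calA'_T$.
Hence, $\delta(T)\le1$ there, and $X$ is affordable.
At $\calA_R$, we have $\delta(V)\ge qk-(n-5)\ge5$.
Lemma~\ref{lem:absorb} gives $Q\subseteq V$ and $x_1,\ldots,x_4\in Q$, and we put $U_4=Q$.
This ballot is admissible at $\calA'_R$, so $Y$ is feasible.

Next, suppose that $O\subseteq Q_0$.
Take $X=W$ and $Y=O$, and repeat the argument with the two profiles exchanged.
The set $O$ has $\delta(O)\le1$ at $\calA'_R$, and Lemma~\ref{lem:absorb} at $\calA_T$ gives the candidates $x_j$ and a ballot $U_4\subseteq W$ that is admissible at $\calA'_T$.

Finally, suppose that there are $c\in T\setminus Q_0$ and $c'\in O\setminus Q_0$.
Choose $B\supseteq Q_0$ of size $k-1$ avoiding $c$ and $c'$.
Take $X=B+c$ and $Y=B+c'$, so that $|X\cap T|+|Y\cap O|=k+1$.
If $\delta(B)\ge4$ at $\calA_*$, apply Lemma~\ref{lem:absorb} there and put $U_4=Q\subseteq B$.
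This ballot is admissible at $D^\circ+T+R^\circ+U_1+\cdots+U_4$.
Emptying $R^\circ$ or $T$ shows that it is admissible at $\calA'_T$ and $\calA'_R$, so $X$ and $Y$ are feasible.
If instead $\delta(B)\le3$ at $\calA_*$, choose $x_1,x_2,x_3$ so that $U_1,U_2,U_3$ fill all vacant slots of a maximum matching for $B$, and put $U_4=B$.
The ballot $U_4$ can take over any slot held by $T$ or $R^\circ$, so $\delta(B)=0$ at both $\calA'_T$ and $\calA'_R$.
By~\eqref{eq:basic}, $X$ and $Y$ have $\delta\le q$ at these profiles and are therefore affordable.
\end{proof}

\section{Future Work}

When $k\ge3$, $k$ divides $n$, and $m>k$, Theorems~\ref{thm:impossibility} and~\ref{thm:rat} place the best RAT-Degree of a JR rule between $n-5$ and $n-1$.
Our proof spends three unknown voters on the message, one on a certificate, and one on both a parity bit and a spare seat.
We do not know whether some of these roles can be merged.
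It is also open whether a similar construction works for stronger representation axioms.

\end{document}
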